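\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle_\xi}
\newcommand{\dd}{\,\mathrm d}

\title[Backscattering in the critical Sobolev space]{Inversion of the backscattering transformation in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The backscattering data of $-\Delta+q$ in $\RR^n$, $n\ge3$, define a nonlinear transformation $q\mapsto Bq$ whose scale invariant Sobolev space is $\dot H^{n/2-2}$. We prove that $B$ is biholomorphic in this space near the origin, and near a generic real potential with $-\Delta+q\ge0$. For small potentials this gives uniqueness, Lipschitz stability and a characterization of the data, without weights or support conditions.
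\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The backscattering transformation assigns to a potential $q$ on $\RR^n$, $n\ge3$, the inverse Fourier transform of its backscattering amplitude. To write it down, let $R(k)=(-\Delta-k^2-i0)^{-1}$ and set, for $0\ne\xi\in\RR^n$,
$$
G_\xi=e^{ix\cdot\xi/2}R(|\xi|/2)e^{-ix\cdot\xi/2},\qquad
\pair fg=\int e^{-ix\cdot\xi}f(x)g(x)\dd x .
$$
The operator $G_\xi$ is the Fourier multiplier $(\eta\cdot(\eta-\xi)-i0)^{-1}$, and it is symmetric for this bilinear form. When $q\in\cS(\RR^n)$, the scattering solution with incoming momentum $-\xi/2$ is $e^{-ix\cdot\xi/2}(1+a)$, where $a\in L^\infty+L^2$ solves
\begin{equation}\label{LS}
a=-G_\xi(q(1+a)).
\end{equation}
If this equation is uniquely solvable, $Bq$ is defined by
\begin{equation}\label{defB}
\widehat{Bq}(\xi)=\pair q{1+a}.
\end{equation}
Iteration of \eqref{LS} gives the Born series $Bq=\sum_{N\ge1}B_N(q,\dots,q)$, where $B_1q=q$ and $B_N(q_1,\dots,q_N)$ has the Fourier transform
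\begin{equation}\label{BN}
\widehat B_N(q_1,\dots,q_N)(\xi)=(-1)^{N-1}\pair1{q_1G_\xi q_2\cdots G_\xi q_N}.
\end{equation}

The inverse problem is to decide whether $Bq$ determines $q$, and which functions occur as data. Moses \cite{Mo} inverted the series formally, and Prosser \cite{Pr} studied the convergence for small data. Eskin and Ralston \cite{ER1,ER2} proved that $B$ is a local diffeomorphism near $0$ and near generic potentials when $\hat q$ lies in a weighted H\"older space. Lagergren \cite{La} proved uniqueness when $n=3$ and $\nabla q$ is small in $L^1$. For compactly supported potentials, local and generic uniqueness theorems are given in \cite{St2,MU,Wa,RU}. In odd dimensions, Belti\c t\u a and Melin \cite{BM1} estimated all terms of a modified series for compactly supported potentials in $H^{(n-3)/2}$.

These hypotheses are stronger than the symmetries of the problem suggest. The operators $B_N$ commute with translations and with the dilations
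$$
q^\lambda(x)=\lambda^{-2}q(x/\lambda),\qquad\lambda>0 .
$$
We write $\norm\cdot_t$ for the norm in $L^t$ and $\norm q_{(\sigma)}=\norm{|D|^\sigma q}_2$ for the norm in $\dot H^\sigma$. The only space $\dot H^\sigma$ on which the dilations are isometric is
$$
X=\dot H^m(\RR^n),\qquad m=\frac n2-2,
$$
and we denote its norm by $\norm\cdot$. Thus $X=L^2$ when $n=4$. When $n=3$ the space $X$ contains $L^{3/2}$, and hence Lagergren's class. It also contains the Rollnik class, defined by $\iint|q(x)q(y)||x-y|^{-2}\dd x\dd y<\infty$. As far as we know, even uniqueness for small potentials has been open in $L^{3/2}(\RR^3)$, in the Rollnik class and in $L^2(\RR^4)$. The following theorem solves the inverse problem for small complex potentials in $X$.

\begin{theorem}\label{main}
Let $n\ge3$. There is a constant $C=C(n)$ such that every $B_N$ extends to an $N$-linear operator on $X$ of norm at most $C^N$. Moreover, there is an $\varepsilon>0$ such that the Born series converges in $X$ when $\norm q<\varepsilon$, and the following assertions hold.

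{\rm(i)} If $\norm q,\norm{q'}<\varepsilon$, then
$$
\tfrac12\norm{q-q'}\le\norm{Bq-Bq'}\le\tfrac32\norm{q-q'}.
$$

{\rm(ii)} Every $b\in X$ with $\norm b<\varepsilon/2$ equals $Bq$ for exactly one $q$ with $\norm q<\varepsilon$, and $q$ is a holomorphic function of $b$.

{\rm(iii)} For each $\sigma\ge m$ there is an $\varepsilon_\sigma>0$ such that
$\frac12\norm q_{(\sigma)}\le\norm{Bq}_{(\sigma)}\le\frac32\norm q_{(\sigma)}$
when $\norm q<\varepsilon_\sigma$. Infinite values are allowed here.
\end{theorem}

If $q$ also belongs to $L^1$ and is small in $L^{n/2}$, then \eqref{LS} and \eqref{defB} can be used directly, and they give the same $Bq$. Indeed, $R(k)$ is uniformly bounded from $L^{2n/(n+2)}$ to $L^{2n/(n-2)}$ by \cite{KRS}, so the terms \eqref{BN} are continuous on $L^1\cap L^{n/2}$.

The exponent $m$ is optimal. By scaling, $B_2$ is bounded on no other $\dot H^\sigma$. For $0<\sigma<m$ there is even a compactly supported $q\in H^\sigma$ with $B_2(q,q)\notin H^\sigma_{\rm loc}$, by a result of Mero\~no \cite[Theorem 4]{Me}.

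For real potentials, half of the directions suffice and can be prescribed freely. This is the form in which Moses considered the problem.

\begin{corollary}\label{half}
Let $\Gamma=\{\xi;\,\xi_1>0\}$ and $Y=L^2(\Gamma,|\xi|^{n-4}\dd\xi)$. If $q,q'\in X$ are real and of norm less than $\varepsilon$, then $\norm{q-q'}\le C\norm{\widehat{Bq}-\widehat{Bq'}}_Y$. Every sufficiently small element of $Y$ is the restriction of $\widehat{Bq}$ to $\Gamma$ for exactly one such $q$.
\end{corollary}

Our second theorem concerns large potentials. Let $\cP$ be the set of real $q\in X$ for which the quadratic form $-\Delta+q$ is nonnegative on $C_0^\infty$.

\begin{theorem}\label{large}
The transformation $B$ extends holomorphically to a connected open set $\cO\subset X$ such that $\cO\cap\cP$ is dense in $\cP$. The extension is given by \eqref{defB} on $\cO\cap\cS$, and $B'(q)-I$ is compact on $X$ for all $q\in\cO$. The points near which $B$ is biholomorphic form an open dense subset of $\cO$, and this subset contains an open dense subset of $\cP$.
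\end{theorem}

Both theorems are local: we do not prove global injectivity. Theorem \ref{main} is analogous to Brown's $L^2$ theorem for the planar $\bar\partial$ scattering transform \cite{Br}, which was extended to large data in \cite{NRT}.

The expressions that have to be estimated can be read off from the next lemma. It is a form of a well known identity; see \cite{St1,RU}.

\begin{lemma}\label{identity}
Let $a,a'$ solve \eqref{LS} with potentials $q,q'\in\cS$, and set $p=q-q'$. Then
\begin{equation}\label{diff}
\widehat{Bq}(\xi)-\widehat{Bq'}(\xi)=\hat p(\xi)-\pair{G_\xi p}{q+q'}-\pair{G_\xi p}{qa+q'a'}+\pair{pa}{a'}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=q(1+a)$ and $f'=q'(1+a')$, so that $a=-G_\xi f$ and $a'=-G_\xi f'$. By symmetry $\pair f{a'}=\pair{f'}a$. The left-hand side of \eqref{diff} is therefore
$$
\pair f{1+a'}-\pair{f'}{1+a}=\pair{p(1+a)}{1+a'}.
$$
Now expand and use $\pair p{a+a'}=-\pair{G_\xi p}{f+f'}$.
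\end{proof}

The difficulty is that $G_\xi q$ is not defined for fixed $\xi$ when $q$ is merely in $X$, since $\hat q$ has no trace on the sphere $\eta\cdot(\eta-\xi)=0$. In Section 2 we show that it has good bounds after averaging in $\xi$, and we estimate $B_2$. All further scatterings can be handled with $\xi$ fixed. This is done in Section 3, where Theorem \ref{main} is proved. Large potentials are treated in Section 4.

\section{Estimates for single and double scattering}

We use the exponents
$$
\rho=n+1,\qquad r=\frac{2(n+1)}{n-1},\qquad\theta=\frac2{n+1},\qquad s=m+\theta .
$$
They satisfy
\begin{equation}\label{exps}
\frac1r+\frac1\rho=\frac12,\qquad s=n\Big(\frac1r-\frac1\rho\Big)=n\Big(\frac12-\frac2\rho\Big).
\end{equation}
For $n=3$ we have $r=\rho=4$ and $s=0$. The notation $\lesssim$ means inequality up to a constant factor, and the spectrum of a function is the support of its Fourier transform in $x$. The resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS} gives, with $1/r+1/r'=1$,
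\begin{equation}\label{KRS}
\norm{G_\xi f}_r\lesssim|\xi|^{-\theta}\norm f_{r'} .
\end{equation}
For $q\in\cS$ we define the singly scattered wave by
\begin{equation}\label{time}
Vq(x,\xi)=G_\xi q(x)=i\int_0^\infty(e^{it\Delta}q)(x+t\xi)\dd t .
\end{equation}
The integrand is bounded by a constant times $(1+t)^{-n/2}$.

Let $\cS_0$ consist of the $q$ with $\hat q\in C_0^\infty(\RR^n\setminus0)$. Every Schwartz function is a limit of elements of $\cS_0$, simultaneously in $L^{r'}$ and in all $\dot H^\sigma$ with $\sigma>-n/2$. By \eqref{KRS} and Fatou's lemma, it suffices to prove the propositions of this section for functions in $\cS_0$.

When $2\le t\le\infty$, let $1/t+1/t^*=1/2$. For a function $a(x,\xi)$ we set
\begin{equation}\label{defN}
\cN_t(a)=\sup_{\norm w_{t^*}\le1}\norm{w(x)a}_{L^\rho_\xi L^2_x}
=\sup_{\norm h_r\le1}\norm{h(\xi)a}_{L^t_xL^2_\xi}.
\end{equation}
The two suprema agree, since both equal the supremum of $\norm{wha}_{L^2(\RR^{2n})}$ over $w$ and $h$. The first expression shows that $\cN_t(a)\le\norm a_{L^\rho_\xi L^t_x}$, and that
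\begin{equation}\label{holder}
\Big\Vert\int|w\,a\,a'|\dd x\Big\Vert_{L^{\rho/2}_\xi}\le\norm w_c\,\cN_{t_1}(a)\,\cN_{t_2}(a'),\qquad\frac1c=\frac1{t_1^*}+\frac1{t_2^*},
\end{equation}
when $w$ depends on $x$ only. The second expression and Minkowski's inequality show that the inequalities of Young, Bernstein and Hardy--Littlewood--Sobolev in $x$ remain true with $\cN_t$ in place of the $L^t$ norm.

\begin{proposition}\label{single}
For $q\in\cS$ we have
$$
\cN_r(Vq)\lesssim\norm q_{(-\theta)},\qquad\cN_\rho(Vq)\lesssim\norm q .
$$
\end{proposition}

The proof uses complex powers of the resolvent, as in \cite{KRS,FS}. The computation in polar coordinates is of the kind used for wave operators by Yajima \cite{Ya}.

\begin{proof}
Since $V$ commutes with $|D_x|^s$, the second estimate follows from the first, \eqref{exps} and fractional integration. To prove the first, write $q=|D|^\theta g$ with $g\in\cS_0$. For $\alpha>0$ define
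$$
F_z(x,\xi)=(2\pi)^{-n}\int e^{ix\cdot\eta}|\eta|^{\theta z}\big(\alpha|\eta|+i\eta\cdot(\eta-\xi)\big)^{-z}\hat g(\eta)\dd\eta .
$$
Then $F_1\to-iVq$ pointwise as $\alpha\to0$. By Plancherel's theorem,
\begin{equation}\label{left}
\sup_\xi\norm{F_z(\cdot,\xi)}_2\le e^{\pi|z|/2}\norm g_2,\qquad\operatorname{Re}z=0 .
\end{equation}

Next let $\operatorname{Re}z=\rho/2=1/\theta$. We put $\eta=\kappa\omega$ with $\omega\in\bS^{n-1}$ and use the formula $\Gamma(z)\zeta^{-z}=\int_0^\infty y^{z-1}e^{-y\zeta}\dd y$, valid for $\operatorname{Re}\zeta>0$. This gives
$$
F_z(x,\xi)=\frac{(2\pi)^{-n}}{\Gamma(z)}\int_{\bS^{n-1}}\int_0^\infty e^{iy\omega\cdot\xi}y^{z-1}e^{-\alpha y}H(y,\omega)\dd y\dd\omega,
$$
where
$$
H(y,\omega)=\int_0^\infty e^{-iy\kappa}e^{i\kappa x\cdot\omega}\kappa^{n-1+(\theta-1)z}\hat g(\kappa\omega)\dd\kappa .
$$
The last exponent has real part $(n-1)/2$. Hence $\iint|H|^2\dd y\dd\omega\le2\pi\norm{\hat g}_2^2$. Also, $\Gamma(z)F_z(x,\cdot)$ is the inverse Fourier transform of the function $y\omega\mapsto y^{z-n}e^{-\alpha y}H(y,\omega)$, and $|y^{z-n}|^2y^{n-1}=1$. A second application of Plancherel's theorem gives
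\begin{equation}\label{right}
\sup_x\norm{F_z(x,\cdot)}_2\lesssim|\Gamma(z)|^{-1}\norm g_2,\qquad\operatorname{Re}z=\rho/2 .
\end{equation}

Let $w,h\ge0$ be compactly supported simple functions with $\norm w_\rho=\norm h_r=1$, and set
$$
\Phi(z)=e^{z^2}w(x)^zh(\xi)^{r(1-\theta z)/2}F_z(x,\xi),
$$
with $\Phi(z)=0$ where $wh=0$. This is a bounded holomorphic function with values in $L^2(\RR^{2n})$ on the strip $0\le\operatorname{Re}z\le\rho/2$. By \eqref{left} and \eqref{right}, its norm is at most $C\norm g_2$ on both boundary lines, with $C$ independent of $\alpha$, $w$ and $h$. Since $r(1-\theta)=2$, the three lines theorem yields $\norm{whF_1}_{L^2}\lesssim\norm g_2$. It remains to let $\alpha\to0$.
\end{proof}

In particular $Vq$ is defined by continuity, as a locally square integrable function, for every $q\in X$. When $n\ge4$ we shall also need a slightly smaller exponent in $\xi$.

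\begin{lemma}\label{gain}
Let $n\ge4$, $\ell=n+1/2$ and $\delta_1=n/\ell-n/\rho>0$. If $q\in\cS$ has spectrum in $\nu/2\le|\eta|\le2\nu$, then
$$
\norm{wVq}_{L^\ell_\xi L^2_x}\lesssim\nu^{\delta_1}\norm w_r\norm q .
$$
\end{lemma}

\begin{proof}
By scaling we may take $\nu=1$. Let $1/c=1/\ell+1/\rho$. Young's inequality, applied to the convolution of $|w(-\cdot)|^2$ and $|e^{it\Delta}q|^2$, and \eqref{time} give
$$
\norm{wVq}_{L^\ell_\xi L^2_x}\le\norm w_r\int_0^\infty t^{-n/\ell}\norm{e^{it\Delta}q}_c\dd t .
$$
The integral over $(0,1)$ is $\lesssim\norm q_2$ by Bernstein's inequality. Strichartz's estimate (see \cite{KT}) states that $\norm{e^{it\Delta}q}_{L^{2n}_tL^{c_0}_x}\lesssim\norm q_2$ when $1/c_0=1/2-1/n^2$. Since $c\ge c_0$ for $n\ge4$, Bernstein's inequality allows us to replace $c_0$ by $c$. Finally, $t^{-n/\ell}\in L^{2n/(2n-1)}(1,\infty)$, so H\"older's inequality bounds the rest of the integral.
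\end{proof}

We turn to the quadratic term, for which we need a bound for the half-line integrals
$$
J_\omega g(x)=\int_0^\infty g(x+t\omega)\dd t,\qquad\omega\in\bS^{n-1}.
$$

\begin{lemma}\label{beam}
For $g\in\cS_0$ and $x\in\RR^n$ we have
$$
\int_{\bS^{n-1}}\norm{J_\omega g}^2_{L^2(x+\omega^\perp)}\dd\omega\lesssim\norm g_{(-1/2)}^2 .
$$
\end{lemma}

\begin{proof}
By translation we may take $x=0$. The Fourier transform of the restriction of $J_\omega g$ to $\omega^\perp$ is
\begin{equation}\label{pv}
\frac12\hat g(\eta)+\frac i{2\pi}\,{\rm p.v.}\!\int\hat g(\eta+\tau\omega)\frac{\dd\tau}\tau,\qquad\eta\in\omega^\perp .
\end{equation}
Write $\eta=\kappa e$, where $(e,\omega)$ belongs to the manifold $\Sigma$ of orthonormal pairs. We must estimate \eqref{pv} in $L^2(\RR_+\times\Sigma,\kappa^{n-2}\dd\kappa\dd e\dd\omega)$. In this space the norm of $\tilde g(\kappa,e,\omega)=\hat g(\kappa e)$ is a constant times $\norm g_{(-1/2)}$.

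Let $U_\varphi$ act by rotating the pair $(e,\omega)$ through the angle $\varphi$ in its own plane. Let $S_u$ be the dilation $\kappa\mapsto\kappa\exp u$, multiplied by $\exp((n-1)u/2)$. These are commuting unitary groups. The substitution $\tau=\kappa\tan\varphi$ turns the principal value in \eqref{pv} into
$$
{\rm p.v.}\!\int_{-\pi/2}^{\pi/2}\frac{(\cos\varphi)^{(n-3)/2}}{\sin\varphi}\,S_{\psi(\varphi)}U_\varphi\tilde g\dd\varphi,\qquad\psi(\varphi)=-\log\cos\varphi .
$$
The scalar factor differs by an integrable function from $1/\varphi$ restricted to $|\varphi|<1$. By the spectral theorem it is enough to bound
$$
\int_{\alpha<|\varphi|<1}\exp\big(i(l\varphi+\tau\psi(\varphi))\big)\frac{\dd\varphi}\varphi
$$
uniformly in $l,\tau\in\RR$ and $\alpha>0$.

This is done as for Hilbert transforms along curves \cite{SW}. Where $|\varphi|\le|\tau|^{-1/2}$, omitting $\tau\psi$ causes a bounded error, since $\psi(\varphi)=O(\varphi^2)$. What is left is a bounded Dirichlet integral. Where $|\varphi|\ge|\tau|^{-1/2}$, we use that $\psi''\ge1$. By van der Corput's lemma, the integral of the exponential over any interval is $O(|\tau|^{-1/2})$. An integration by parts then gives a uniform bound.
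\end{proof}

Belti\c t\u a and Melin \cite{BM2} estimated the quadratic term in weighted spaces by duality. They paired a wave generated by one function with a spherical mean of the other two, and applied Cauchy's inequality to that mean. The next proof uses this scheme with hyperplanes in place of spheres, and needs no weights.

\begin{proposition}\label{double}
For $f,g\in\cS$ we have
$$
\norm{B_2(f,g)}_2\lesssim\norm f_{(m+1/2)}\norm g_{(-1/2)}.
$$
\end{proposition}

\begin{proof}
Inserting \eqref{time} in \eqref{BN} and inverting the Fourier transform, we find
\begin{align*}
i(2\pi)^nB_2(f,g)(x)&=\int_0^\infty\!\!\int e^{ix\cdot\zeta}\hat f(\zeta)g(x+t\zeta)\dd\zeta\dd t\\
&=\int_{\bS^{n-1}}F(x\cdot\omega,\omega)J_\omega g(x)\dd\omega,
\end{align*}
where $F(y,\omega)=\int_0^\infty e^{iy\kappa}\kappa^{n-2}\hat f(\kappa\omega)\dd\kappa$. The norm of $F$ in $L^2(\RR\times\bS^{n-1})$ is a constant times $\norm f_{(m+1/2)}$. For $h\in C_0^\infty$, Cauchy's inequality on each hyperplane and Lemma \ref{beam} give
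\begin{align*}
\iint\Big|\int_{x\cdot\omega=y}h\,J_\omega g\Big|^2\dd y\dd\omega
&\le\int|h(x)|^2\int_{\bS^{n-1}}\norm{J_\omega g}^2_{L^2(x+\omega^\perp)}\dd\omega\dd x\\
&\lesssim\norm h_2^2\norm g_{(-1/2)}^2 .
\end{align*}
The proposition follows by duality.
\end{proof}

\section{Proof of the result for small potentials}

Because of the dilation invariance we can work with $\xi$ in the annulus
$$
\Omega=\{\xi;\ 1/8<|\xi|\le1/4\}.
$$
All norms in $\xi$ in this section are taken over $\Omega$. We have
\begin{equation}\label{elliptic}
\eta\cdot(\eta-\xi)\ge\tfrac23|\eta|^2\qquad\text{when }\xi\in\Omega,\ |\eta|\ge3/4 .
\end{equation}

From now on $\kappa,\lambda,\mu,\nu$ denote integer powers of $2$. Fix a radial $\chi\in C_0^\infty$ with $0\le\chi\le1$, which equals $1$ for $|\eta|\le1$ and $0$ for $|\eta|\ge2$. Set
$$
f_{\le\mu}=\chi(D_x/\mu)f,\quad f_{>\mu}=f-f_{\le\mu},\quad f_\mu=f_{\le\mu}-f_{\le\mu/2},\quad f^\flat=f_{\le1},\quad f^\sharp=f_{>1}.
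$$
We shall use the product law \cite[Corollary 2.55]{BCD}
\begin{equation}\label{product}
\norm{fg}_{(\sigma_1+\sigma_2-n/2)}\lesssim\norm f_{(\sigma_1)}\norm g_{(\sigma_2)},\qquad|\sigma_j|<n/2,\quad\sigma_1+\sigma_2>0 .
\end{equation}

Put $\beta=5/4$ and $\delta=\theta/3$. For potentials we introduce the weaker norm $\norm q_*=\norm{\min(|D|,1)^\delta q}$. Bernstein's inequality and \eqref{exps} give
\begin{equation}\label{qlow}
\norm{q_\mu}_2\lesssim\mu^{2\delta-s}\norm q_*,\qquad\norm{q_{\le\mu}}_{\rho/2}\lesssim\mu^{2\delta}\norm q_*,\qquad\mu\le1 .
\end{equation}
Given a translation invariant norm $E$, we measure low frequencies by
$$
[f]_E=E(f^\flat)\quad\text{if }n=3,\qquad[f]_E=\sum_{\mu\le1}\mu^{s-\delta}E(f_\mu)\quad\text{if }n\ge4 .
$$
Since $s>\delta$ for $n\ge4$, we have $[f]_E\lesssim E(f^\flat)$ in both cases. Let $Z$ be the Banach space of all $a\in L^\rho+L^2$ for which
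$$
\norm a_Z=[a]_{L^r}+\norm{a^\sharp}_{(\beta)}
$$
is finite. By \eqref{KRS} and \eqref{elliptic},
\begin{equation}\label{GZ}
\norm{G_\xi f}_Z\lesssim[f]_{L^{r'}}+\norm{f^\sharp}_{(\beta-2)},\qquad f\in L^{r'},\ \xi\in\Omega .
\end{equation}

Multiply scattered waves will lie in $W=L^\rho(\Omega;Z)$. To include the singly scattered ones, we let $A$ be the space of functions $a=Vg+u$ on $\RR^n\times\Omega$ with $g\in X$ and $u\in W$. Its norm is the infimum of $\norm g+\norm u_W$ over such decompositions. In proving estimates on $A$ we may assume, by density, that $g\in\cS$.

Proposition \ref{single}, \eqref{elliptic} and Bernstein's inequality show that
\begin{equation}\label{alow}
\cN_\rho(a_{\le\mu})+\mu^s\cN_r(a_\mu)\lesssim\norm a_A,\qquad\mu\le1,
\end{equation}
and, since $\beta-2\le m$, that
\begin{equation}\label{ahigh}
\cN_\infty(a^\flat)+\norm{a^\sharp}_{L^\rho_\xi\dot H^\beta}+\nu^\beta\cN_2(a_\nu)\lesssim\norm a_A,\qquad\nu\ge2 .
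\end{equation}
If $n\ge4$ and $a\in W$, the right-hand side of \eqref{alow} can be replaced by $\mu^\delta\norm a_W$.

Products will be measured in the norm
$$
\cM(f)=\sup_{\cN_r(v)\le1}\Big\Vert\int|vf|\dd x\Big\Vert_{L^{\rho/2}_\xi}.
$$
Testing with $v\in L^\rho_\xi L^r_x$ shows that $\norm f_{L^\rho_\xi L^{r'}_x}\le\cM(f)$. When $w$ depends on $x$ only, \eqref{holder} gives
\begin{equation}\label{Mrules}
\begin{gathered}
\cM(wa)\le\norm w_2\,\cN_\rho(a),\qquad\cM(wa)\le\norm w_{\rho/2}\,\cN_r(a),\\
\cM((wa)^\flat)\lesssim\norm w_2\,\cN_2(a).
\end{gathered}
\end{equation}
For the last inequality, move the convolution to $v$ and use $\cN_\infty(|\check\chi|*|v|)\lesssim\cN_r(v)$.

\begin{lemma}\label{prodlemma}
If $q\in\cS$ and $a\in A$, then
$$
[qa]_{\cM}+\norm{(qa)^\sharp}_{L^\rho_\xi\dot H^{\beta-2}}\lesssim\norm q_*\norm a_A .
$$
\end{lemma}

\begin{proof}
Assume $\norm q_*=\norm a_A=1$, and write $\norm f_\sharp=\norm{f^\sharp}_{L^\rho_\xi\dot H^{\beta-2}}$. We split $qa$ into four products. First,
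$$
q^\flat a^\flat=\sum_{\nu\le1}f^{(\nu)},\qquad f^{(\nu)}=q_\nu a_{\le\nu}+q_{\le\nu/2}a_\nu .
$$
By \eqref{qlow}, \eqref{alow} and \eqref{Mrules} we have $\cM(f^{(\nu)})\lesssim\nu^{2\delta-s}$. The spectrum of $f^{(\nu)}$ lies in $|\eta|\le4\nu$, so $[f^{(\nu)}]_{\cM}\lesssim\nu^\delta$, which is summable. The norm $\norm{f^{(\nu)}}_\sharp$ vanishes unless $\nu\ge1/2$, and then it is $\lesssim\cM(f^{(\nu)})$ by Bernstein's inequality.

For each of the other three products $f$, it suffices to bound $\cM(f^\flat)$ and $\norm f_\sharp$. We use \eqref{ahigh}, \eqref{Mrules} and the bound $\norm{q_\nu}_2\lesssim\nu^{-m}$ for $\nu\ge2$. Inspection of the spectra gives
\begin{align*}
\cM((q^\sharp a^\flat)^\flat)&\lesssim\sum_{2\le\nu\le8}\norm{q_\nu}_2\,\cN_\rho(a^\flat)\lesssim1,\\
\cM((q^\flat a^\sharp)^\flat)&\lesssim\sum_{2\le\nu\le8}\norm{q^\flat}_{\rho/2}\,\cN_r(a_\nu)\lesssim1,\\
\cM((q^\sharp a^\sharp)^\flat)&\lesssim\sum_{\substack{\mu,\nu\ge2\\1/8\le\mu/\nu\le8}}\norm{q_\mu}_2\,\cN_2(a_\nu)\lesssim\sum_{\nu\ge2}\nu^{-m-\beta}\lesssim1,
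\end{align*}
since $m+\beta\ge3/4$. Similarly, since $\beta<n/2$,
\begin{align*}
\norm{q^\sharp a^\flat}_\sharp&\lesssim\sum_{\nu\ge2}\nu^{\beta-2}\norm{q_\nu}_2\,\cN_\infty(a^\flat)\lesssim\sum_{\nu\ge2}\nu^{\beta-n/2}\lesssim1,\\
\norm{q^\flat a^\sharp}_\sharp&\lesssim\norm{q^\flat}_\infty\norm{a^\sharp}_{L^\rho_\xi L^2_x}\lesssim1 .
\end{align*}
Finally, $\norm{q^\sharp a^\sharp}_\sharp\lesssim1$ by \eqref{product} with $(\sigma_1,\sigma_2)=(m,\beta)$.
\end{proof}

Write $T_\xi(q)a=G_\xi(qa)$. Combining the lemma with \eqref{GZ} we obtain
\begin{equation}\label{T}
\norm{T_\xi(q)a}_W\le C_0\norm q_*\norm a_A,\qquad\sup_{\xi\in\Omega}\norm{T_\xi(q)}_{Z\to Z}\le C_0\norm q_* .
\end{equation}
For the second estimate, the lemma is applied to functions $a$ independent of $\xi$. Both operators extend by continuity to $q\in X$.

The operator $T_\xi(q)$ on $Z$ is strongly continuous in $\xi$, so no measurability questions arise. Indeed, by density and \eqref{GZ} this reduces to the continuity of $\xi\mapsto G_\xi f\in L^r$ for $f\in\cS$, which follows from the bound $|G_\xi f(x)|\lesssim(1+|x|)^{(1-n)/2}$ and dominated convergence.

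We can now estimate the terms in \eqref{diff}. Set
$$
P(p)=\norm{|D|^{-1/2}(1+|D|)^mp}_2 .
$$

\begin{proposition}\label{forms}
If $p,q\in\cS$ and $a,a'\in A$, then
\begin{align}
\norm{\pair{G_\xi p}q}_{L^2(\Omega)}&\lesssim P(p)\norm q,\label{f1}\\
\norm{\pair{G_\xi p}{qa}}_{L^2(\Omega)}&\lesssim P(p)\norm q_*\norm a_A,\label{f2}\\
\norm{\pair{pa}{a'}}_{L^2(\Omega)}&\lesssim P(p)\norm a_A\norm{a'}_A.\label{f3}
\end{align}
\end{proposition}

\begin{proof}
We begin with the high frequencies. Notice that $L^{\rho/2}(\Omega)\subset L^2(\Omega)$, and that $\norm p_{H^{-1}}\lesssim P(p)$ because $m\ge-1/2$. In $\pair{G_\xi p}{f^\sharp}$ only frequencies $|\eta|\ge3/4$ of $p$ occur. Hence \eqref{elliptic} gives
$$
|\pair{G_\xi p}{f^\sharp}|\lesssim\norm p_{H^{-\beta}}\norm{f^\sharp}_{(\beta-2)}\lesssim P(p)\norm{f^\sharp}_{(\beta-2)} .
$$
With Lemma \ref{prodlemma}, this handles $q^\sharp$ in \eqref{f1} and $(qa)^\sharp$ in \eqref{f2}. The rest of \eqref{f1} is $\pair{q^\flat}{G_\xi p_{\le4}}$, to which Proposition \ref{double} applies. So \eqref{f1} is proved.

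In \eqref{f3} we may assume $\norm a_A=\norm{a'}_A=1$. By \eqref{holder} and \eqref{ahigh},
$$
\norm{\pair{pa^\flat}{(a')^\sharp}}_{L^{\rho/2}}\le\sum_{\nu\ge2}\norm{p_{\le8\nu}}_2\,\cN_\infty(a^\flat)\,\cN_2(a'_\nu)\lesssim P(p)\sum_{\nu\ge2}\nu^{1-\beta}\lesssim P(p).
$$
The same holds with $a$ and $a'$ interchanged. Since $2\beta-n/2=1/2-m$, \eqref{product} also gives
$$
|\pair{pa^\sharp}{(a')^\sharp}|\lesssim\big(\norm{p^\flat}_\infty+\norm{p^\sharp}_{(m-1/2)}\big)\norm{a^\sharp}_{(\beta)}\norm{(a')^\sharp}_{(\beta)},
$$
and the $L^{\rho/2}$ norm of the right-hand side is $\lesssim P(p)$.

It remains to consider $\pair{G_\xi p}{(qa)^\flat}$ and $\pair{pa^\flat}{(a')^\flat}$. In both we may replace $p$ by $p_{\le8}$. When $n=3$, their norms are at most
$$
\cN_4(Vp_{\le8})\,\cM((qa)^\flat)\qquad\text{and}\qquad\norm{p_{\le8}}_2\,\cN_4(a^\flat)\,\cN_4((a')^\flat).
$$
In that case Proposition \ref{single}, Lemma \ref{prodlemma} and \eqref{alow} finish the proof.

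Let $n\ge4$. For $\mu\le1$ we cover $\Omega$ by the cubes $Q$ of a grid of side $\mu$. Put $p_Q=\chi_Q(D)p$, where the smooth function $0\le\chi_Q\le1$ equals $1$ within distance $5\mu$ of $Q$ and vanishes beyond distance $6\mu$. By bounded overlap, and since $\theta\le1/2$,
$$
\sum_Q\big(\norm{p_Q}_2^2+\norm{p_Q}_{(-\theta)}^2\big)\lesssim P(p)^2 .
$$
Suppose that $p$ or $G_\xi p$ is paired with a function whose spectrum lies in $|\eta|\le4\mu$. Then $p$ may be replaced by $p_Q$ when $\xi\in Q$. Moreover $\norm\cdot_{L^2(Q)}\le\mu^s\norm\cdot_{L^{\rho/2}(Q)}$ by \eqref{exps}. We apply Proposition \ref{single} or \eqref{holder} on each cube and sum the squares. This gives
\begin{align}
\norm{\pair{G_\xi p}{(qa)_\mu}}_{L^2(\Omega)}&\lesssim P(p)\,\mu^s\cM((qa)_\mu),\label{c1}\\
\norm{\pair{pa_\mu}{a'_{\le\nu}}}_{L^2(\Omega)}&\lesssim P(p)\,\mu^s\cN_r(a_\mu)\,\cN_\rho(a'_{\le\nu}),\qquad\nu\le\mu .\label{c2}
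\end{align}
Summing \eqref{c1} over $\mu\le1$ and using Lemma \ref{prodlemma}, we obtain \eqref{f2}.

For \eqref{f3} we write $a^\flat(a')^\flat=\sum_{\mu\le1}(a_\mu a'_{\le\mu}+a'_\mu a_{\le\mu/2})$. If $a$ or $a'$ is measured in $W$, the extra factor $\mu^\delta$ in \eqref{alow} makes the bounds \eqref{c2} summable. By bilinearity we are left with $a=Vg$ and $a'=Vg'$. For $\nu\le\mu\le1$ and $\xi\in Q$ we have
$$
|\pair{pVg_\mu}{Vg'_\nu}|\le\norm{|p_Q|^{2/\rho}Vg_\mu}_{L^2_x}\,\norm{|p_Q|^{2/r}Vg'_\nu}_{L^2_x}.
$$
We estimate the first factor in $L^\rho_\xi$ by Proposition \ref{single}, and the second in $L^\ell_\xi$ by Lemma \ref{gain}. Since $n(1/2-1/\rho-1/\ell)=s-\delta_1>0$, the norm of the product in $L^2(Q)$ is at most a constant times
$$
\mu^{s-\delta_1}\norm{p_Q}_2\cdot\mu^{-s}\norm{g_\mu}\cdot\nu^{\delta_1}\norm{g'_\nu}.
$$
The terms with $\nu\le\mu$ therefore contribute at most
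$$
CP(p)\sum_{\nu\le\mu}(\nu/\mu)^{\delta_1}\norm{g_\mu}\norm{g'_\nu}\lesssim P(p)\norm g\norm{g'} .
$$
The terms with $\nu>\mu$ are treated symmetrically.
\end{proof}

For $\sigma\ge m$ we put $P_\sigma(q)=\norm{\min(|D|,|D|^{-1})^{1/2}q}_{(\sigma)}$. Comparison of the Fourier weights shows that
\begin{equation}\label{Pkappa}
P(q_{>\kappa})\lesssim\kappa^{-\sigma-1}P_\sigma(q),\qquad\kappa\le1 .
\end{equation}
The annuli $\lambda\Omega$ partition $\RR^n\setminus0$, and $\norm{q^\lambda}_{(\sigma)}=\lambda^{m-\sigma}\norm q_{(\sigma)}$. Hence, with constants depending on $\sigma$,
\begin{equation}\label{sum}
\norm q_{(\sigma)}^2\approx\sum_\lambda\lambda^{2(\sigma-m)}\norm{\widehat{q^\lambda}}_{L^2(\Omega)}^2\approx\sum_\lambda\lambda^{2(\sigma-m)}P_\sigma(q^\lambda)^2 .
\end{equation}

\begin{proposition}\label{annulus}
Let $N\ge2$, $q_1,\dots,q_N\in\cS$ and $\sigma\ge m$. Then, for each $j$,
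\begin{equation}\label{slot}
\norm{\widehat B_N(q_1,\dots,q_N)}_{L^2(\Omega)}\le C^NP(q_j)\prod_{i\ne j}\norm{q_i}.
\end{equation}
Moreover,
\begin{equation}\label{envelope}
\norm{\widehat B_N(q_1,\dots,q_N)}_{L^2(\Omega)}\le C_\sigma^N\sum_jP_\sigma(q_j)\prod_{i\ne j}\norm{q_i}.
\end{equation}
In both estimates, $\norm{q_i}$ may be replaced by $\norm{q_i}_*$ when $1<i<N$.
\end{proposition}

\begin{proof}
If $1<j<N$, the symmetry of $G_\xi$ gives
\begin{equation}\label{interior}
\widehat B_N=\pm\pair{q_ja}{a'},\qquad a=G_\xi q_{j-1}\cdots G_\xi q_1,\quad a'=G_\xi q_{j+1}\cdots G_\xi q_N .
\end{equation}
For $j=1$ we use instead
\begin{equation}\label{end}
\widehat B_N=\pm\pair{G_\xi q_1}{f},\qquad f=q_2G_\xi q_3\cdots G_\xi q_N,
\end{equation}
where $f=q_2$ if $N=2$. The case $j=N$ is the same, because reversing the order of the arguments does not change $B_N$. Now \eqref{slot} follows from Proposition \ref{forms}, the inequality $\norm{Vq}_A\le\norm q$ and repeated use of \eqref{T}.

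Choose $\kappa$ with $1/(32N)<\kappa\le1/(16N)$. If every $q_i$ is replaced by $(q_i)_{\le\kappa}$, then $q_1G_\xi q_2\cdots G_\xi q_N$ has spectrum in $|\eta|\le1/8$, and \eqref{BN} vanishes on $\Omega$. So on $\Omega$ we have
$$
\widehat B_N(q_1,\dots,q_N)=\sum_j\widehat B_N\big((q_1)_{\le\kappa},\dots,(q_{j-1})_{\le\kappa},(q_j)_{>\kappa},q_{j+1},\dots,q_N\big).
$$
Apply \eqref{slot} and \eqref{Pkappa} to each term. The factor $(32N)^{\sigma+1}$ is absorbed in $C_\sigma^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply \eqref{envelope} to $q_1^\lambda,\dots,q_N^\lambda$ and sum by means of \eqref{sum}. Since $B_N$ commutes with the dilations, we get
\begin{equation}\label{tame}
\norm{B_N(q_1,\dots,q_N)}_{(\sigma)}\le C_\sigma^N\sum_j\norm{q_j}_{(\sigma)}\prod_{i\ne j}\norm{q_i},\qquad\sigma\ge m,
\end{equation}
with a new $C_\sigma$. By density this holds on $X$, and the case $\sigma=m$ is the asserted bound for $B_N$.

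Choose $\varepsilon$ so that $C_0\varepsilon<1$ and $\sum_{N\ge2}NC^N\varepsilon^{N-1}\le1/2$. Let $q\in\cS$ and $\norm q<\varepsilon$. For $\xi\in\Omega$, every solution of \eqref{LS} lies in $Z$ by \eqref{GZ}, and \eqref{T} shows that there is exactly one, given by iteration. By scaling, the sum of the Born series agrees with \eqref{defB} for all $\xi\ne0$.

On the ball $\norm q<\varepsilon$, the map $B-I$ is holomorphic and has Lipschitz constant at most $1/2$. This proves (i). If $\norm b<\varepsilon/2$, then $q\mapsto b+q-Bq$ is a contraction of the closed ball of radius $2\norm b$. Together with (i) and the inverse function theorem, this proves (ii).

By \eqref{tame} there is an $\varepsilon_\sigma<\varepsilon/3$ such that $\norm{Bq-q}_{(\sigma)}\le\frac12\norm q_{(\sigma)}$ when $\norm q\le3\varepsilon_\sigma$. This gives (iii) if $\norm q_{(\sigma)}$ is finite. Suppose instead that $\norm q<\varepsilon_\sigma$ and that $b=Bq$ has finite $\dot H^\sigma$ norm. The iterates of the contraction, started at $0$, have norm at most $2\norm b\le3\varepsilon_\sigma$ in $X$. By induction their norms in $\dot H^\sigma$ are at most $2\norm b_{(\sigma)}$. Hence $\norm q_{(\sigma)}$ is finite by Fatou's lemma.
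\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
For $b\in X$, let $Eb$ be the real element of $X$ whose Fourier transform equals $\hat b$ on $\Gamma$. Then $\norm{Eb}\le\sqrt2\norm b$, and $\norm{Eb}$ is a constant times $\norm{\hat b}_Y$. On the real ball of radius $\varepsilon$, the map $EB-I=E(B-I)$ has Lipschitz constant at most $1/\sqrt2$. Both assertions follow from the contraction principle.
\end{proof}

\section{Proof of the result for large potentials}

We call $q\in X$ regular if the operators $I+T_\xi(q^\lambda)$ are invertible on $Z$, with inverses bounded uniformly in $\xi\in\Omega$ and $\lambda$. Since $\norm{q^\lambda}_*\le\norm q$, \eqref{T} shows that the regular potentials form an open set which contains the ball of radius $\varepsilon$. Let $\cO$ be the component of this set that contains $0$.

\begin{lemma}\label{extension}
The map defined by \eqref{defB} on $\cO\cap\cS$ extends to a holomorphic map from $\cO$ to $X$.
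\end{lemma}

\begin{proof}
Let $U\subset\cO$ be a ball on which the inverses are uniformly bounded, and let $U^\lambda=\{q^\lambda;\,q\in U\}$. Constants in this proof may depend on $U$, but not on $\lambda$. For $q\in U^\lambda$ put
$$
a_q=-Vq+(I+T_\xi(q))^{-1}T_\xi(q)Vq .
$$
By \eqref{T}, this is a bounded holomorphic function of $q$ with values in $A$. When $q\in\cS$, it is the unique solution of \eqref{LS}.

Set $q'=q_{\le\kappa}$ and $p=q_{>\kappa}$. Since $\norm{q'}_*\le(2\kappa)^\delta\norm q$, we can make $\norm{q'}_*$ as small as we please by fixing $\kappa$, independently of $q$ and $\lambda$. Then $a_{q'}$ is defined by the same formula and has the same properties. By \eqref{envelope},
$$
\norm{\widehat B_N(q',\dots,q')}_{L^2(\Omega)}\le C^NP_m(q)\norm{q'}_*^{\max(N-3,0)} .
$$
So the Born series of $q'$ converges in $L^2(\Omega)$, and its sum has norm $\lesssim P_m(q)$.

We now use \eqref{diff}, Proposition \ref{forms} and \eqref{Pkappa}. They show that $\widehat{Bq}|_\Omega$ extends from $U^\lambda\cap\cS$ to a holomorphic function on $U^\lambda$ with
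$$
\norm{\widehat{Bq}}_{L^2(\Omega)}\lesssim P_m(q).
$$
Scaling back and summing by \eqref{sum}, we obtain a map from $U$ to $X$. It is the pointwise limit of uniformly bounded holomorphic maps, hence holomorphic. The extensions to different balls agree, because $\cS$ is dense in $X$.
\end{proof}

\begin{lemma}\label{positive}
If $q\in C_0^\infty$ is real and $-\Delta+q\ge c(-\Delta)$ for some $c>0$, then $q\in\cO$.
\end{lemma}

\begin{proof}
The potentials $tq$, $0\le t\le1$, satisfy the same hypothesis, so it suffices to prove that $q$ is regular. By dominated convergence $\norm{q^\lambda}_*\to0$ as $\lambda\to\infty$. By \eqref{T}, we need only consider $\lambda\le\Lambda$ for some $\Lambda$.

Let $K$ be a ball containing the support of $q$. The operators $qR(k)$ on $L^2(K)$ are compact and norm continuous in $k\ge0$. If $f+qR(k)f=0$, then $u=R(k)f$ solves $(-\Delta+q-k^2)u=0$. For $k>0$ this solution is outgoing, so it vanishes by Rellich's theorem and unique continuation. For $k=0$ it lies in $\dot H^1$, and it vanishes by the hypothesis. Thus $I+qR(k)$ has a uniformly bounded inverse for $0\le k\le\Lambda$.

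The operator $I+q^\lambda G_\xi$ on $L^2(\lambda K)$ is unitarily equivalent to $I+qR(\lambda|\xi|/2)$, and
$$
(I+T_\xi(q^\lambda))^{-1}=I-G_\xi(I+q^\lambda G_\xi)^{-1}q^\lambda .
$$
For $a\in Z$ and $f\in L^2(\lambda K)$, the inequalities of H\"older and Sobolev and \eqref{GZ} give
\begin{gather*}
\norm{q^\lambda a}_2\lesssim\lambda^{-2}\big(\lambda^{n/2}\norm{a^\flat}_\infty+\lambda^\beta\norm{a^\sharp}_{(\beta)}\big)\lesssim\lambda^{\beta-2}\norm a_Z,\\
\norm{G_\xi f}_Z\lesssim\norm f_1+\norm f_{(\beta-2)}\lesssim\lambda^{2-\beta}\norm f_2 .
\end{gather*}
The powers of $\lambda$ cancel, so the inverses are uniformly bounded on $Z$.
\end{proof}

\begin{lemma}\label{compact}
Let $N\ge2$, and fix $q_i\in X$ for $i\ne j$. Then the operator
$$
Lp=B_N(q_1,\dots,q_{j-1},p,q_{j+1},\dots,q_N)
$$
is compact on $X$.
\end{lemma}

\begin{proof}
By Theorem \ref{main} we may assume that the $q_i$ lie in $\cS_0$, and we let constants depend on them. It suffices to prove the estimates below for $p\in\cS$. We approximate $L$ in norm by compact operators.

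For $\lambda\le1$ we have $P(q_i^\lambda)\lesssim\lambda^{1/2}$. Use \eqref{slot} with an index other than $j$ distinguished, and then \eqref{sum}. It follows that the part of $L$ with $|\xi|<1/\Lambda$ has norm $O(\Lambda^{-1/2})$.

For other $\xi$ we use \eqref{interior} and \eqref{end}, which express $\widehat{Lp}$ as $\pm\pair{pa}{a'}$ or $\pm\pair{G_\xi p}f$. The functions $a,a',f$ have spectra in a fixed ball. When $|\xi|$ is bounded away from $0$, \eqref{KRS} and Bernstein's inequality give
$$
\norm{a(\cdot,\xi)}_t+\norm{a'(\cdot,\xi)}_t\lesssim|\xi|^{-\theta},\qquad r\le t\le\infty,
$$
and $|f|\lesssim|q_i|$ for some $i$. On bounded sets of such $\xi$, \eqref{defN} therefore gives
\begin{equation}\label{local}
\norm{\pair{G_\xi p}f}_{L^2_\xi}\lesssim\cN_t(Vp),\qquad2\le t\le\infty,
\end{equation}
uniformly over unit cubes far from the origin. Here $\cN_t$ is again taken over all $\xi\in\RR^n$.

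On a unit cube $Q$ that meets $|\xi|>\Lambda$, we may replace $p$ by a smooth frequency localization $p_Q$ to a neighbourhood of $Q$ of fixed size. For large $\Lambda$, both expressions then have norm $\lesssim\Lambda^{-\theta}\norm{p_Q}_2$ in $L^2(Q)$. For the first we use $a,a'\in L^4$, and for the second \eqref{local} with $t=r$ and Proposition \ref{single}. After multiplication by $|\xi|^m$ and summation over $Q$, we see that the part of $L$ with $|\xi|>\Lambda$ has norm $O(\Lambda^{-\theta})$.

It remains to treat $\Omega'=\{1/\Lambda\le|\xi|\le\Lambda\}$, where only bounded frequencies of $p$ contribute. We have $\norm{p_{\le\mu}}_{\rho/2}\lesssim\mu^\theta\norm p$ and $\cN_\infty(Vp_{\le\mu})\lesssim\mu^{n/\rho}\norm p$. So the contribution of $p_{\le\mu}$ tends to $0$ in operator norm as $\mu\to0$. We may thus assume that the spectrum of $p$ lies in a fixed annulus, where $\norm p\approx\norm p_2$.

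The operator $p\mapsto\pair{pa}{a'}$ is then Hilbert--Schmidt, since $aa'\in L^2(\RR^n\times\Omega')$. In $\pair{G_\xi p}f$ we split the integral \eqref{time} at $t=T$. The part with $t<T$ is a Fourier multiplier bounded by $T$. It gives a Hilbert--Schmidt operator, since $f\in L^2(\RR^n\times\Omega')$. The part with $t>T$ has norm at most $\norm p_2\int_T^\infty t^{-n/2}\dd t$ in $L^\infty_xL^2_\xi$. Since $|f|\lesssim|q_i|\in L^1$, its contribution tends to $0$ in operator norm as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Lemma \ref{extension} gives the extension. By Lemma \ref{compact} and the Born series, $B'(q)-I$ is compact for small $q$. Its class modulo compact operators is holomorphic on the connected set $\cO$, and hence vanishes everywhere.

Near any point of $\cO$ there is therefore a fixed operator $F$ of finite rank such that $B'(q)-F$ is invertible. The set $\mathcal E$ where $B'(q)$ is not invertible is locally the zero set of the holomorphic function $\det(I+(B'(q)-F)^{-1}F)$. The interior of $\mathcal E$ is thus both open and closed in $\cO$, and it is empty because $B'(0)=I$. A holomorphic function that vanishes on an open set of real potentials vanishes identically. So $\mathcal E$ is also nowhere dense among the real potentials in $\cO$. Outside $\mathcal E$, the inverse function theorem applies.

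Finally, \eqref{product} with $\sigma_1=\sigma_2=1$ gives $|\int q|u|^2\dd x|\lesssim\norm q\,\norm{\nabla u}_2^2$. If $q\in\cP$ and $0<t<1$, then every real $q'$ close enough to $tq$ satisfies $-\Delta+q'\ge\frac12(1-t)(-\Delta)$. We may take $q'\in C_0^\infty$, and then $q'\in\cO$ by Lemma \ref{positive}. Hence the real interior points of $\cP$ that lie in $\cO$ are dense in $\cP$. This remains true after $\mathcal E$ is removed.
\end{proof}

\begin{thebibliography}{BCD}

\bibitem[BCD]{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem[BM1]{BM1} I. Belti\c t\u a and A. Melin, Local smoothing for the backscattering transform, \emph{Comm. Partial Differential Equations} 34 (2009), 233--256.

\bibitem[BM2]{BM2} I. Belti\c t\u a and A. Melin, Analysis of the quadratic term in the backscattering transformation, \emph{Math. Scand.} 105 (2009), 218--234.

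\bibitem[Br]{Br} R. M. Brown, Estimates for the scattering map associated with a two-dimensional first-order system, \emph{J. Nonlinear Sci.} 11 (2001), 459--471.

\bibitem[ER1]{ER1} G. Eskin and J. Ralston, The inverse backscattering problem in three dimensions, \emph{Comm. Math. Phys.} 124 (1989), 169--215.

\bibitem[ER2]{ER2} G. Eskin and J. Ralston, Inverse backscattering, \emph{J. Anal. Math.} 58 (1992), 177--190.

\bibitem[FS]{FS} R. L. Frank and J. Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates, \emph{Amer. J. Math.} 139 (2017), 1649--1691.

\bibitem[KT]{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem[KRS]{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.

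\bibitem[La]{La} R. Lagergren, The back-scattering problem in three dimensions, \emph{J. Pseudo-Differ. Oper. Appl.} 2 (2011), 1--64.

\bibitem[MU]{MU} R. Melrose and G. Uhlmann, Generalized backscattering and the Lax--Phillips transform, \emph{Serdica Math. J.} 34 (2008), 355--372.

\bibitem[Me]{Me} C. J. Mero\~no, Recovery of the singularities of a potential from backscattering data in general dimension, \emph{J. Differential Equations} 266 (2019), 6307--6345; arXiv:1709.00748.

\bibitem[Mo]{Mo} H. E. Moses, Calculation of the scattering potential from reflection coefficients, \emph{Phys. Rev.} 102 (1956), 559--567.

\bibitem[NRT]{NRT} A. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, \emph{Invent. Math.} 220 (2020), 395--451.

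\bibitem[Pr]{Pr} R. T. Prosser, Formal solutions of inverse scattering problems. IV. Error estimates, \emph{J. Math. Phys.} 23 (1982), 2127--2130.

\bibitem[RU]{RU} Rakesh and G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, \emph{Inverse Problems} 30 (2014), 065005.

\bibitem[St1]{St1} P. Stefanov, A uniqueness result for the inverse back-scattering problem, \emph{Inverse Problems} 6 (1990), 1055--1064.

\bibitem[St2]{St2} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. Partial Differential Equations} 17 (1992), 55--68.

\bibitem[SW]{SW} E. M. Stein and S. Wainger, Problems in harmonic analysis related to curvature, \emph{Bull. Amer. Math. Soc.} 84 (1978), 1239--1295.

\bibitem[Wa]{Wa} J.-N. Wang, Inverse backscattering in even dimensions, \emph{Math. Z.} 239 (2002), 365--379.

\bibitem[Ya]{Ya} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, \emph{J. Math. Soc. Japan} 47 (1995), 551--581.

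\end{thebibliography}

\end{document}
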